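\documentclass{article}
\usepackage{amsmath,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\g}[1]{\gamma\!\cdot\!#1}
\newcommand{\B}{{\bf B}}
\newcommand{\E}{{\bf E}}
\newcommand{\W}{{\bf W}}
\newcommand{\J}{{\bf J}}
\newcommand{\sg}{\bm\sigma}
\newcommand{\PP}{{\cal P}}
\begin{document}

\title{Classical and quantum Zitterbewegung:\\
the range of validity of the Barut-Zanghi model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Barut-Zanghi model has been presented as a semiclassical limit of Feynman's proper time parametrization of the Dirac equation. We obtain the limit $\hbar\to0$ of both theories, with error bounds, in an arbitrary smooth bounded electromagnetic field. The classical spinor splits into parts of positive and negative mass, with weights $n_\pm$. Their spins obey BMT equations with gyromagnetic factors $g_\pm=-2n_\mp/(n_++n_-)$. Projection on positive mass therefore gives $g=0$, and no initial velocity or spin tensor gives $g=2$. A quantum coherent state splits instead into two packets which separate, each with $g=2$. In the presence of Zitterbewegung the model describes this state if and only if the parameter is $o(\sqrt\hbar)$, and we compute the error at the threshold. Two Barut-Zanghi particles with a uniquely determined Pauli term reproduce the quantum solution on every bounded interval.
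\end{abstract}

\section{Introduction}

A classical model of the electron is useful to the extent that one knows which quantum solutions it describes, and for how long. The model of Barut and Zanghi \cite{bz}, anticipated by Proca \cite{proca}, attaches a c-number Dirac spinor to a point charge. Gaioli and Garcia Alvarez \cite{gga} obtained it by inserting the product of a spinor and a relativistic coherent state into the action of Feynman's proper time parametrization \cite{feynman}. They also argued that projecting the model on positive mass, or averaging it over the parameter, gives back the precession equations of Frenkel \cite{frenkel}, Thomas \cite{thomas}, and Bargmann, Michel and Telegdi (BMT) \cite{bmt}, as happens at the quantum level \cite{agg}. Neither step comes with an error estimate.

For the ordinary Dirac equation the emergence of the BMT equation with $g=2$ is well established \cite{rk,bbt,bk,spohn}. Much less is known about the classical model. Barut and Cruz \cite{bc} added an anomalous moment and discussed the averaged precession. Della Selva, Magnin and Masperi \cite{dmm} noticed that reaching the BMT equation requires an average of velocities which is not sensible classically, and the model was also criticized in Ref.~\cite{ldg}. Salesi and Recami \cite{sr} studied orbits in a uniform magnetic field under additional constraints. In related models, Beck \cite{beck} found half of Dirac's dipole energy, and Barandiaran and Rivas \cite{br} found that the spin of a charge moving at the speed of light precesses backwards, at half the cyclotron frequency, in a uniform magnetic field. To our knowledge neither the precession law for general fields and spinors nor the range of validity of the limit of Ref.~\cite{gga} has been determined.

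In Section 2 we average the classical model and find its gyromagnetic factors. We also classify the values of $g$ that are possible for arbitrary initial velocity and spin tensor. In Section 3 we construct exact solutions of Feynman's equation which start from a coherent state, and we give their semiclassical form. In Section 4 we compare the two theories. This yields the sharp range of the limit of Ref.~\cite{gga}, and a corrected limit valid on every bounded interval of the parameter.

\section{Classical theories}

The potential $A_\mu$ is real, smooth and independent of $\hbar$, and the field $F_{\mu\nu}$ is bounded.\footnote{We take $c=1$, signature $(+,-,-,-)$ and the Dirac representation, with $\bm\alpha=\gamma^0\bm\gamma$, $\bm\Sigma={\rm diag}(\sg,\sg)$ and $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. Then $\sigma F\equiv\sigma^{\mu\nu}F_{\mu\nu}=-2\bm\Sigma\cdot\B+2i\bm\alpha\cdot\E$ and $[\sigma F,\g v]=4i\gamma^\mu F_{\mu\nu}v^\nu$. A prime denotes $d/ds$ and a dot $d/d\tau$. All estimates refer to $\hbar\to0$ with the field, the mass and the initial spinor fixed.}
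Let $X(\tau)$ be the Lorentz orbit
\begin{equation}
m\ddot X_\mu=eF_{\mu\nu}\dot X^\nu,\qquad X(0)=0,\qquad \dot X(0)=e_0\equiv(1,{\bf 0}),
\end{equation}
with $m>0$. It exists for all $\tau$. In a rest frame carried along it by Fermi-Walker transport, the BMT equation reads
\begin{equation}
\dot{\bm\xi}=\frac{ge}{2m}\,\bm\xi\times\B, \label{bmt}
\end{equation}
where $\B$ is the magnetic field in that frame.

\subsection{Averaging the Zitterbewegung}

We consider the equations
\begin{gather}
\hbar z'=i\Big(\g\pi-\frac{\hbar eb}4\,\sigma F\Big)z,\qquad
x'^\mu=u^\mu\equiv\epsilon\,\bar z\gamma^\mu z,\nonumber\\
\pi'_\mu=eF_{\mu\nu}u^\nu+\frac{\hbar eb}4\,\epsilon\,\bar z\sigma^{\alpha\beta}z\,\partial_\mu F_{\alpha\beta},
\label{bz}
\end{gather}
with $\epsilon=\bar zz=\pm1$. For $b=0$ this is the Barut-Zanghi model in the form of Ref.~\cite{gga}. The real constant $b$ introduces a Pauli term, as in Ref.~\cite{bc}.

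Any timelike future-directed initial momentum can be brought to rest. We therefore take $x(0)=0$, $\pi(0)=me_0$, and write
\begin{equation}
z_\pm=\tfrac12(1\pm\gamma^0)z(0),\qquad n_\pm=z_\pm^\dagger z_\pm,\qquad
\kappa=n_++n_- .
\end{equation}
Then $\epsilon=n_+-n_-$ and $\kappa^2=1+4n_+n_-$.

To isolate the fast motion put $M=\sqrt{\pi^\mu\pi_\mu}$ and $N=\pi/M$, and define a spinor Lorentz transformation $U$ by
\begin{equation}
U'=\tfrac12(\g N')(\g N)\,U,\qquad U(0)=1 .
\end{equation}
Since $N\cdot N'=0$, we have $U\gamma^0U^{-1}=\g N$. Thus $U$ defines the Fermi-Walker frame of the momentum. Let $\E$, $\B$ be the fields in this frame and $(0,{\bf a})$ the components of $N'$. We introduce two-component spinors $\varphi_\pm$ by
\begin{equation}
U^{-1}z=\begin{pmatrix}e^{i\theta}\varphi_+\\ e^{-i\theta}\varphi_-\end{pmatrix},
\qquad \theta'=\frac M\hbar,\qquad\theta(0)=0, \label{frame}
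\end{equation}
and their spin vectors $\bm\xi_\pm=\varphi_\pm^\dagger\sg\varphi_\pm$.

\begin{theorem}
Fix $s_0>0$. For small $\hbar$ the solution of (\ref{bz}) exists for $|s|\le s_0$. Uniformly on this interval, with $\tau=\epsilon\kappa s$,
\[
x(s)=X(\tau)+O(\hbar),\qquad \pi(s)=m\dot X(\tau)+O(\hbar),\qquad |\varphi_\pm|^2=n_\pm+O(\hbar).
\]
The vectors $\bm\xi_\pm$ lie within $O(\hbar)$ of the solutions of the BMT equation (\ref{bmt}) along $X(\tau)$ with the same initial values and
\begin{equation}
g_\pm=\frac{2(\epsilon mb-n_\mp)}{n_++n_-}. \label{gpm}
\end{equation}
\end{theorem}

\noindent{\it Proof.} The frame components of $u$ are $\epsilon(k,{\bf V})$, where
\begin{equation}
k=|\varphi_+|^2+|\varphi_-|^2,\qquad
{\bf V}=e^{2i\theta}{\bf w}+e^{-2i\theta}{\bf w}^*,\qquad
{\bf w}=\varphi_-^\dagger\sg\varphi_+ .
\end{equation}
Equations (\ref{bz}) become $x'=u$ together with
\begin{gather}
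M'=\epsilon e\,\E\cdot{\bf V}+O(\hbar),\qquad
M{\bf a}=\epsilon e\,(k\E+{\bf V}\times\B)+O(\hbar),\qquad
U'=\tfrac12U\,\bm\alpha\cdot{\bf a},\nonumber\\
\varphi_\pm'=-\tfrac12e^{\mp2i\theta}\,\sg\cdot({\bf a}-eb\E)\,\varphi_\mp+\frac{ieb}2\,\sg\cdot\B\,\varphi_\pm .
\label{slow}
\end{gather}
The $O(\hbar)$ terms come from the gradient force. For $Y=(x,U,M,\varphi_\pm)$ the system has the form
\[
Y'=f(Y,\theta)+\hbar f_1(Y,\theta),\qquad \theta'=M/\hbar,
\]
with $f$ and $f_1$ smooth for $M>0$ and periodic in $\theta$.

We use one-frequency averaging \cite{arnold}. Let $\bar f$ be the mean of $f$ over $\theta$, and let $Z$ be the periodic solution of $M\partial_\theta Z=f-\bar f$ with zero mean. Then
\[
(Y-\hbar Z)'=\bar f(Y)+O(\hbar)
\]
as long as $Y$ stays in a compact set with $M\ge m/2$. Suppose that the solution of $\bar Y'=\bar f(\bar Y)$ exists for $|s|\le s_0$, and take a compact neighborhood of it. Gronwall's inequality gives $Y-\bar Y=O(\hbar)$ while $Y$ remains in this neighborhood. Hence $Y$ cannot leave it when $\hbar$ is small.

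It remains to solve the averaged system. It consists of $M=m$, $x'=\epsilon kN$, $m{\bf a}=\epsilon ek\E$, and
\begin{align}
\varphi_+'&=-\frac{\epsilon e}{2m}\,\sg\cdot({\bf w}\times\B)\,\varphi_-+\frac{ieb}2\,\sg\cdot\B\,\varphi_+,\nonumber\\
\varphi_-'&=-\frac{\epsilon e}{2m}\,\sg\cdot({\bf w}^*\times\B)\,\varphi_++\frac{ieb}2\,\sg\cdot\B\,\varphi_- .
\label{avg}
\end{align}
The first terms on the right come from the resonance between the oscillating magnetic force and the fast phase of the spinor.

For any two-component spinor $\varphi\varphi^\dagger=\frac12(|\varphi|^2+\bm\xi\cdot\sg)$. The identities $\varepsilon_{ijk}\sigma_i\sigma_j=2i\sigma_k$ and $\varepsilon_{ijk}\sigma_i\sigma_l\sigma_j=-2i\delta_{kl}$ then give
\[
\varepsilon_{ijk}\,\sigma_i\,\varphi\varphi^\dagger\sigma_j=i\big(|\varphi|^2\sigma_k-\xi_k\big).
\]
With this relation Eqs.~(\ref{avg}) turn into
\begin{equation}
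\varphi_\pm'=\frac{ie}{2m}\Big[\big(mb-\epsilon|\varphi_\mp|^2\big)\,\sg\cdot\B+\epsilon\,\bm\xi_\mp\cdot\B\Big]\varphi_\pm .
\label{avg2}
\end{equation}
The bracket is Hermitian, so $|\varphi_\pm|^2=n_\pm$ and $k=\kappa$. Consequently $x=X(\epsilon\kappa s)$, and the averaged solution is global. The last term in the bracket only changes a phase. The first one gives
\[
\bm\xi_\pm'=\frac em\,(mb-\epsilon n_\mp)\,\bm\xi_\pm\times\B .
\]
Dividing by $d\tau/ds=\epsilon\kappa$ we obtain (\ref{gpm}). Q.E.D.

\medskip
For the Barut-Zanghi model itself, $b=0$, the result is
\begin{equation}
g_\pm=-\frac{2n_\mp}{n_++n_-}=-1\pm\frac m{\cal H},\qquad g_++g_-=-2, \label{g0}
\end{equation}
where ${\cal H}=u^\mu\pi_\mu=\epsilon\kappa m$ is the conserved Hamiltonian. For a positive-mass spinor, $n_-=0$, we find $g_+=0$. The form of the Frenkel-Thomas equation is recovered, but the spin undergoes only the Thomas precession.\footnote{The negative sign in (\ref{g0}) can be checked on a current loop. Take $\epsilon=1$, with $\varphi_+$ up and $\varphi_-$ down along the third axis. Then ${\bf V}=2\sqrt{n_+n_-}(\cos2\theta,-\sin2\theta,0)$ up to a constant phase. The charge runs against the spin on a circle of radius $\hbar\sqrt{n_+n_-}/m$, with speed $2\sqrt{n_+n_-}/\kappa$. Its magnetic moment $-e\hbar n_+n_-/\kappa m$ equals the third component of $(e\hbar/4m)(g_+\bm\xi_+-g_-\bm\xi_-)$.}

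\subsection{Arbitrary velocity and spin tensor}

For $b=0$ the velocity and the spin tensor $S^{\mu\nu}=\frac\epsilon2\bar z\sigma^{\mu\nu}z$ satisfy the closed system \cite{bz,gga}
\begin{gather}
x'^\mu=u^\mu,\qquad \pi'_\mu=eF_{\mu\nu}u^\nu,\nonumber\\
\hbar u'^\mu=4S^{\mu\nu}\pi_\nu,\qquad
\hbar S'^{\mu\nu}=\pi^\mu u^\nu-\pi^\nu u^\mu . \label{vec}
\end{gather}
These equations admit more initial data than a single spinor provides, and one might hope that some of them give $g=2$. We define the total spin $\J$ by $S^{ij}=\frac12\varepsilon_{ijk}J_k$ in the frame $U$.

\begin{theorem}
Take $\pi(0)=me_0$ and any real $u(0)$, $S(0)$ with $u^\mu\pi_\mu\neq0$ and $\J(0)\ne0$. Suppose that, for every uniform magnetic field, the limit of $\J$ as $\hbar\to0$ obeys (\ref{bmt}) near $s=0$ with one constant $g$. Then $g=0$ or $g=-1$. Both values occur.
\end{theorem}

\noindent{\it Proof.} The ten Hermitian matrices $\gamma^0\gamma^\mu$, $\gamma^0\sigma^{\mu\nu}$ are linearly independent. Hence any initial data can be written as finite sums
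\[
u^\mu=\sum_a\lambda_a\bar z_a\gamma^\mu z_a,\qquad
S^{\mu\nu}=\tfrac12\sum_a\lambda_a\bar z_a\sigma^{\mu\nu}z_a,
\]
with real $\lambda_a$. Evolving each spinor by $\hbar z_a'=i(\g\pi)z_a$ solves (\ref{vec}).

The averaging argument applies near $s=0$, with $\epsilon k$ and $\epsilon{\bf w}$ replaced by $K=\sum\lambda_ak_a$ and $\W=\sum\lambda_a{\bf w}_a$. Here $K(0)=u^\mu\pi_\mu/m\neq0$, $\tau'=K$, and $\J=\sum\lambda_a(\bm\xi_{a+}-\bm\xi_{a-})$. With ${\bf c}=(e/m)\W\times\B$, Eqs.~(\ref{avg}) read
\[
\varphi_{a+}'=-\tfrac12\,\sg\cdot{\bf c}\,\varphi_{a-},\qquad
\varphi_{a-}'=-\tfrac12\,\sg\cdot{\bf c}^*\varphi_{a+}.
\]
The product rule for Pauli matrices gives
\[
K'=-2\,{\rm Re}\,({\bf c}\cdot\W^*),\quad
\J'=2\,{\rm Re}\,(-i\,{\bf c}\times\W^*),\quad
\W'=-\tfrac12(K{\bf c}-i\,{\bf c}\times\J).
\]
In terms of the real vector $\bm\ell=i\W^*\times\W$ these equations are
\begin{gather}
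K'=0,\qquad \J'=\frac em\,\bm\ell\times\B,\nonumber\\
\W'=-\frac e{2m}\big[K\,\W\times\B+i(\J\cdot\B)\W-i(\J\cdot\W)\B\big]. \label{JW}
\end{gather}

In a uniform magnetic field the averaged particle stays at rest and $\B$ is constant. The hypothesis means that
\begin{equation}
(\bm\ell-\tfrac12gK\J)\times\B=0 \label{cond}
\end{equation}
near $s=0$. Since $\B$ is arbitrary, $\bm\ell=\frac12gK\J$ at $s=0$.

Assume $g\neq0$. Then $\bm\ell\ne0$ and $\J\cdot\W=0$ at $s=0$, so (\ref{JW}) gives $\bm\ell'=-(eK/2m)\,\bm\ell\times\B$ there. The derivative of (\ref{cond}) at $s=0$ now yields $(1+g)(\bm\ell\times\B)\times\B=0$ for all $\B$. Hence $g=-1$.

The value $g=0$ occurs for $\W=0$. If instead $\bm\ell=-\frac12K\J$ initially, Eqs.~(\ref{JW}) are solved by rotating $\J$ and $\W$ rigidly according to (\ref{bmt}) with $g=-1$, while $\W$ acquires a phase. Q.E.D.

\medskip
An example with $g=-1$ is $K=1$, $\W=\frac12(1,i,0)$, $\J=(0,0,1)$. This is a circular motion at the speed of light, and the precession agrees with that found in Ref.~\cite{br}.

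\section{Feynman parametrization}

Feynman's equation is
\begin{equation}
\PP\psi\equiv\big[\,i\hbar\partial_s+\gamma^\mu(i\hbar\partial_\mu-eA_\mu)\big]\psi(x,s)=0 . \label{fe}
\end{equation}
By a gauge transformation we arrange $A_\mu(0)=0$ and $\partial_\mu A_0(0)=0$. The relativistic coherent state which corresponds to the classical initial data is
\begin{equation}
\psi_c=z(0)\,\phi_c,\qquad
\phi_c(x)=\hbar^{-1}e^{-imx^0/\hbar}\,G_0(x/\sqrt\hbar). \label{coh}
\end{equation}
Here $G_0(y)$ is the normalized Gaussian proportional to $e^{-|y|^2/2}$, and $|y|$ is the Euclidean length.

The initial value problem in $s$ is ill posed, because free modes of spacelike momentum $p$ grow like $\exp(\sqrt{-p^2}\,|s|/\hbar)$. Both existence and uniqueness therefore need an argument. We measure errors in the positive norm
\[
\|\psi\|^2=\int_{|x^0|\le T}\psi^\dagger\psi\,d^4x ,
\]
where $T$ is fixed and arbitrary.

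Along the orbit $X(\tau)$ we define
\begin{gather*}
P=m\dot X+eA(X),\qquad
\Theta(x,\tau)=-e\int_0^\tau A\cdot dX-P\cdot(x-X),\\
\varpi_\alpha=i\frac\partial{\partial y^\alpha}-e\,y^\beta\partial_\beta A_\alpha(X).
\end{gather*}
Let $A^{(j)}$ be the term of degree $j$ in $y$ in the Taylor expansion of $A(X+y)$. We define a spinor transformation $L(\tau)$ and a profile $G(y,\tau)$ by
\begin{gather}
\dot L=-\frac{ie}{4m}\,\sigma F(X)\,L,\qquad L(0)=1, \label{L}\\
i\dot G=-\Big[\frac1{2m}(\eta^{\alpha\beta}-\dot X^\alpha\dot X^\beta)\varpi_\alpha\varpi_\beta-e\dot X\cdot A^{(2)}\Big]G,\qquad G(y,0)=G_0(y). \label{G}
\end{gather}
The Hamiltonian in (\ref{G}) is a real quadratic form in $y$ and $-i\partial_y$, symmetrically ordered and smooth in $\tau$. The propagator of such a Hamiltonian is unitary and acts continuously on Schwartz functions, with smooth dependence on $\tau$ \cite{cr}. The orbital packet is
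\begin{equation}
\phi(x,\tau)=\hbar^{-1}e^{i\Theta(x,\tau)/\hbar}\,G\Big(\frac{x-X(\tau)}{\sqrt\hbar},\tau\Big).
\end{equation}

\begin{theorem}
For every integer $\nu\ge1$ there is a family of exact smooth solutions of (\ref{fe}) such that, for all $T$ and $s_0$, $\|\psi(0)-\psi_c\|=O(\hbar^\nu)$ and
\begin{equation}
\sup_{|s|\le s_0}\big\|\psi(s)-L(s)z_+\,\phi(s)-L(-s)z_-\,\phi(-s)\big\|=O(\sqrt\hbar). \label{two}
\end{equation}
These solutions are unique in the timelike sector, in the following sense. Let $\delta$ be the difference of two families of smooth solutions. Suppose that on bounded regions of space-time the $L^2$ norm of $\delta(s)$ is bounded by a power of $1/\hbar$, locally uniformly in $s$, and that the norm of $\delta(0)$ is $O(\hbar^\nu)$. Then $\int\bar\chi\,\delta(s)\,d^4x=O(\hbar^\nu)$ for every $s$ and every coherent state $\chi$ of timelike momentum, with arbitrary center and spinor, smoothly cut off around its center.
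\end{theorem}

The proof occupies the next two subsections. It adapts the known expansion of wave packets \cite{bbt,cr,flr} and the method of Gaussian beams \cite{ralston} to Eq.~(\ref{fe}).

\subsection{Approximate solutions}

Fix a sign and put $m_\pm=\pm m$ and $v=\pm\dot X(\pm s)$, so that $m_\pm v'_\alpha=eF_{\alpha\beta}v^\beta$. We use the projectors $R=\frac12(1+\g v)$ and $Q=1-R$. Consider a function
\[
\hbar^{-1}e^{i\Theta(x,\pm s)/\hbar}f(y,s),\qquad y=\frac{x-X(\pm s)}{\sqrt\hbar}.
\]
We have $\partial_s\Theta=m_\pm-\sqrt\hbar\,P'\cdot y$ and $P'_\alpha=ev^\beta\partial_\alpha A_\beta$. Hence $\PP$ acts on $f$ as the series $\sum_j\hbar^{j/2}\PP_j$, where
\begin{gather}
\PP_0=-2m_\pm Q,\qquad \PP_1=(\gamma^\alpha-v^\alpha)\varpi_\alpha,\qquad
\PP_2=i\partial_s-e\,\g{A^{(2)}},\nonumber\\
\PP_j=-e\,\g{A^{(j)}}\quad(j\ge3).
\end{gather}
From $R\gamma^\alpha R=v^\alpha R$ and $[\varpi_\alpha,\varpi_\beta]=-ieF_{\alpha\beta}$ it follows that $R\PP_1R=0$ and
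\begin{equation}
R\PP_1Q\PP_1R=R\Big[(\eta^{\alpha\beta}-v^\alpha v^\beta)\varpi_\alpha\varpi_\beta-\frac e2\,\sigma F\Big]R . \label{key}
\end{equation}

For $f=\sum_j\hbar^{j/2}f_j$, the equation of order $j$ is
\[
2m_\pm Qf_j=\sum_{l=1}^j\PP_lf_{j-l}.
\]
Its $Q$ part gives $Qf_0=0$ and determines $Qf_j$ from the lower amplitudes. Its $R$ part holds identically for $j=0,1$. In the $R$ part of order $j+2$, the amplitude $f_{j+1}$ enters only through $Qf_{j+1}$. Eliminating it by means of (\ref{key}), we get
\begin{equation}
R\Big[i\partial_s+\frac{\eta^{\alpha\beta}-v^\alpha v^\beta}{2m_\pm}\,\varpi_\alpha\varpi_\beta-e\,v\cdot A^{(2)}-\frac e{4m_\pm}\,\sigma F\Big]Rf_j=q_j . \label{tr}
\end{equation}
The source $q_j$ takes values in the range of $R$ and depends only on $Qf_j$ and $f_0,\dots,f_{j-1}$. In particular $q_0=0$.

The commutator in the first footnote shows that $L(\pm s)R(0)=R(s)L(\pm s)$. The substitution $Rf_j=L(\pm s)h_j$, with $h_j$ in the range of $R(0)$, cancels the term $\sigma F$ in (\ref{tr}). What remains is Eq.~(\ref{G}) for each component of $h_j$, with $\tau=\pm s$ and with a source. By induction and Duhamel's formula, all the $f_j$ exist for all $s$ and are Schwartz functions of $y$, smooth in $s$.

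We label the two branches by superscripts. At $s=0$ they have the same phase and the same variable $y$, and $R^\pm=Q^\mp=\frac12(1\pm\gamma^0)$. We choose the initial values
\[
f_0^\pm=z_\pm G_0,\qquad R^\pm f_j^\pm=-Q^\mp f_j^\mp\quad(j\ge1).
\]
The sum of the two branches at $s=0$ is then exactly $\psi_c$. The leading amplitudes are $f_0^\pm=L(\pm s)z_\pm G(y,\pm s)$.

Truncate both series after $j=2\nu+2$. Multiply them by smooth cutoffs which equal one near $x=X(\pm s)$ and vanish for $|x-X(\pm s)|\ge1$. Call the sum $\psi_a$, and put $\rho=\PP\psi_a$. The cutoffs act only on Schwartz tails, which are smaller than any power of $\hbar$. Taylor's formula for $A$ then gives
\begin{equation}
\|\rho(s)\|_{L^2(d^4x)}+\|\hbar\partial_s\rho(s)\|_{L^2(d^4x)}=O(\hbar^{\nu+3/2}), \label{res}
\end{equation}
locally uniformly in $s$. Since $|X^0(\tau)|\ge|\tau|$, the function $\psi_a$ has compact support in $(x,s)$ within each slab $|x^0|\le T$.

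\subsection{Exact solutions}

Although ill posed in $s$, Eq.~(\ref{fe}) is a symmetric hyperbolic system in $x^0$:
\begin{equation}
i\hbar\partial_0\psi=\big[\bm\alpha\cdot(-i\hbar\nabla-e{\bf A})+eA_0-i\hbar\gamma^0\partial_s\big]\psi .
\end{equation}
Smooth compactly supported data thus give a global smooth solution with finite propagation speed \cite{friedrichs}. Let $\psi$ be the solution which equals $\psi_a$ at $x^0=0$, and put $\Delta=\psi-\psi_a$. The operator in brackets is symmetric, so
\[
\|\Delta(x^0)\|_{L^2(d^3x\,ds)}\le\frac1\hbar\,\Big|\int_0^{x^0}\|\rho(t)\|_{L^2(d^3x\,ds)}\,dt\Big| .
\]
The same inequality holds for $\partial_s\Delta$ and $\partial_s\rho$, because the coefficients do not depend on $s$. By (\ref{res}), the $L^2$ norms of $\Delta$ and $\partial_s\Delta$ over the five-dimensional slab are $O(\hbar^{\nu+1/2})$ and $O(\hbar^{\nu-1/2})$. Therefore, for every $s$,
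\[
\|\Delta(s)\|^2\le2\int\|\Delta(s_1)\|\,\|\partial_s\Delta(s_1)\|\,ds_1=O(\hbar^{2\nu}).
\]
This proves the initial condition and (\ref{two}).

For uniqueness, note that the construction of Section 3.1 works from any point, any timelike momentum and any value of $s$; it did not use the gauge conditions. It gives an approximate solution $\chi_a$, supported in two fixed tubes and bounded in $L^2(d^4x)$, which equals $\chi$ at the chosen $s$. Its residual $\PP\chi_a$ can be made smaller than any prescribed power of $\hbar$. Since $\gamma^\mu(i\hbar\partial_\mu-eA_\mu)$ is symmetric for the Dirac form,
\[
i\hbar\frac d{ds}\int\bar\chi_a\,\delta\,d^4x=-\int\overline{\PP\chi_a}\;\delta\,d^4x .
\]
The polynomial bound on $\delta$ makes the right side $O(\hbar^{\nu+1})$ for a high enough truncation. Integrating from $0$ to $s$ completes the proof. Q.E.D.

\medskip
Both packets in (\ref{two}) precess with $g=2$. To see this, write $L=UL_1$, where $U$ is now the Fermi-Walker frame of $X(\tau)$ and obeys $\dot U=(e/2m)U\,\bm\alpha\cdot\E$. Equation (\ref{L}) becomes
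\begin{equation}
\dot L_1=\frac{ie}{2m}\,\bm\Sigma\cdot\B\,L_1 , \label{L1}
\end{equation}
which is the spinor form of (\ref{bmt}) with $g=2$. This confirms the quantum precession law of Refs.~\cite{gga,agg}.

\section{Barut-Zanghi model as a semiclassical limit}

We can now test the product form, a spinor times an orbital wave function, on which the derivation of Ref.~\cite{gga} rests. Let $\psi$ be the solution of Theorem 3, and take $T>|X^0(\pm s_0)|$. Denote by $z_{BZ}(s)$ the solution of (\ref{bz}) with $b=0$. Denote by $d(s)$ the distance from $\psi(s)$ to the set of all products $\zeta\,h(x)$, with $\zeta$ any constant spinor and $h$ any square integrable function.

\begin{theorem}
Let $|s|\le s_0$, where $s$ may depend on $\hbar$.

(a) Suppose that there is Zitterbewegung, $n_+n_->0$. If $s=o(\sqrt\hbar)$, then
\begin{equation}
\|\psi(s)-z_{BZ}(s)\,\phi_c\|=O\big(\sqrt\hbar+|s|/\sqrt\hbar\big)\to0 . \label{short}
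\end{equation}
If $s/\sqrt\hbar$ tends to a finite value $r$, then
\begin{equation}
d(s)^2\to\frac12\Big(\kappa-\sqrt{1+4n_+n_-e^{-2r^2}}\Big). \label{dist}
\end{equation}
If $|s|/\sqrt\hbar\to\infty$, then $d(s)$ stays bounded away from zero. Hence $d(s)\to0$ if and only if $s=o(\sqrt\hbar)$.

(b) Suppose that $n_+n_-=0$. Then $d(s)=O(\sqrt\hbar)$, and the packet follows the Barut-Zanghi orbit. In the limit $\hbar\to0$, however, the quantum spin vector minus the classical one is $\epsilon s\,(e/m)\,\bm\xi\times\B+O(s^2)$, where $\bm\xi$ and $\B$ are the initial spin and magnetic field.

(c) For any $z(0)$, let $z^\pm(s)$ solve (\ref{bz}) with $\epsilon=\pm1$, $b=\pm1/m$ and initial spinor $z_\pm/\sqrt{n_\pm}$. Let $\theta^\pm$ be the phases defined in (\ref{frame}). These two particles move on $X(\pm s)+O(\hbar)$, and uniformly for $|s|\le s_0$
\begin{equation}
\Big\|\psi(s)-\sum_\pm\sqrt{n_\pm}\;e^{\mp i\theta^\pm(s)}z^\pm(s)\,\phi(\pm s)\Big\|=O(\sqrt\hbar), \label{fixed}
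\end{equation}
where a term with $n_\pm=0$ is omitted. No other value of $b$ gives the correct spin of a branch for which $e\,\bm\xi_\pm\times\B\neq0$ initially.
\end{theorem}

\noindent{\it Proof.} In our gauge $\dot P(0)=0$, so $P=me_0+O(\tau^2)$. We also have $X=\tau e_0+O(\tau^2)$, $X^0=\tau+O(\tau^3)$ and $\int_0^\tau A\cdot dX=O(\tau^3)$. Thus
\[
\Theta=-m(x^0-\tau)+O\big(|\tau|^3+\tau^2|x-X|\big).
\]
For $\tau=O(\sqrt\hbar)$ it follows that
\begin{equation}
\|\phi(\cdot,\tau)-\phi_c(\cdot-\tau e_0)\|=O(\sqrt\hbar). \label{shift}
\end{equation}
On the same scale $L(\pm s)=1+O(s)$. Theorem 1 gives $M=m+O(\hbar)$, hence $\theta=ms/\hbar+O(s)$, and by (\ref{slow})
\begin{equation}
z_{BZ}(s)=e^{ims/\hbar}z_++e^{-ims/\hbar}z_-+O(s). \label{zshort}
\end{equation}
Moreover $\|\phi_c(\cdot\mp se_0)-e^{\pm ims/\hbar}\phi_c\|=O(|s|/\sqrt\hbar)$. Inserting these estimates in (\ref{two}) proves (\ref{short}).

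Next consider the overlap $D(s)=\int\phi(x,-s)^*\phi(x,s)\,d^4x$. For $s=O(\sqrt\hbar)$ it follows from (\ref{shift}) by a Gaussian integration. For larger $|s|$ the two centers are at least $2|s|$ apart, so $D=O((\sqrt\hbar/|s|)^j)$ for every $j$. Together these give
\begin{equation}
D(s)=e^{2ims/\hbar}\,e^{-s^2/\hbar}+o(1), \label{D}
\end{equation}
uniformly for $|s|\le s_0$.

By the Schmidt decomposition, the squared distance from a sum of two products to the set of products is the smaller eigenvalue of its $2\times2$ reduced density matrix. For $s/\sqrt\hbar\to r$ we use the orthonormal spinors $z_\pm/\sqrt{n_\pm}$. In the limit this matrix has diagonal entries $n_\pm$, and off-diagonal entries of modulus $\sqrt{n_+n_-}\,e^{-r^2}$. Its smaller eigenvalue is (\ref{dist}).

For $|s|/\sqrt\hbar\to\infty$ the two orbital packets become orthonormal. Then $d^2$ differs by $o(1)$ from the smaller eigenvalue of the Gram matrix of $L(s)z_+$ and $L(-s)z_-$. These spinors have Dirac norms $n_+$ and $-n_-$, of opposite signs, so they are never proportional. The eigenvalue therefore has a positive minimum on $|s|\le s_0$. This proves (a).

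In case (b) only one term of (\ref{two}) is present. It is centered at $X(\epsilon s)$, which is the orbit of Theorem 1 for $\kappa=1$. Its spin obeys (\ref{bmt}) with $g=2$, by (\ref{L1}), while (\ref{g0}) gives $g=0$ for the classical spin. This proves (b).

For (c), each of the two particles has $\kappa=1$ and $\tau=\pm s$. Its averaged equation (\ref{avg2}) reduces to $\dot\varphi_\pm=(ie/2m)\,\sg\cdot\B\,\varphi_\pm$, which is (\ref{L1}). The averaging estimate then gives
\[
\sqrt{n_\pm}\,e^{\mp i\theta^\pm}z^\pm(s)=L(\pm s)z_\pm+O(\hbar),
\]
and (\ref{fixed}) follows from (\ref{two}). For a general $b$, Eq.~(\ref{gpm}) gives $g=2\epsilon mb$, which equals $2$ only for $b=\epsilon/m$. Q.E.D.

\medskip
The same estimates give the mean value of any constant matrix $\Gamma$, such as the velocity or the spin tensor. Write $z_\pm(s)=L(\pm s)z_\pm$. Then (\ref{two}) and (\ref{D}) yield, uniformly for $|s|\le s_0$,
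\begin{align}
\int_{|x^0|\le T}\bar\psi\,\Gamma\psi\,d^4x={}&\bar z_+(s)\Gamma z_+(s)+\bar z_-(s)\Gamma z_-(s)\nonumber\\
&+e^{-s^2/\hbar}\big(e^{2ims/\hbar}\,\bar z_-\Gamma z_++e^{-2ims/\hbar}\,\bar z_+\Gamma z_-\big)+o(1). \label{mean}
\end{align}
For $s=o(\sqrt\hbar)$ this is the Barut-Zanghi value, by (\ref{zshort}). That window contains an unbounded number of oscillations as $\hbar\to0$, but it closes before the external field acts at leading order. For $|s|\gg\sqrt\hbar$ only two BMT terms survive.\footnote{The decay of the Zitterbewegung through the separation of packets is known for the ordinary Dirac equation \cite{lock,thaller}. The inability of a mean-field trajectory to follow such a separation is familiar in molecular dynamics \cite{tully}.}

Part (b) shows that separation is not the only defect of the product form. The amplitude $Qf_1$ is correlated with the orbital fluctuations and changes the state only by $O(\sqrt\hbar)$. Through (\ref{key}), however, it produces the whole term $\sigma F$ in the transport equation. This is the contribution which, in the theory of multicomponent waves, accompanies the Berry term \cite{lf,bk}. The product form discards it, and the Pauli term of part (c) restores it.

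To sum up, the Barut-Zanghi model is the semiclassical limit of Feynman's equation for a trembling coherent state exactly in the range $s=o(\sqrt\hbar)$. On intervals of order one its spins precess with the factors (\ref{g0}), and no choice of initial velocity or spin tensor brings them to Dirac's value. On such intervals the quantum solution is described, with error $O(\sqrt\hbar)$, by two classical particles with $\epsilon=\pm1$ and Pauli coefficient $b=\epsilon/m$.

\end{document}
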